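\documentclass[11pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\gmc}{\mathbb{G}_{\mathrm{m},\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}

\title{On towers of torsors and semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Y\to X$ be a $G$-torsor and $Z\to Y$ an $H$-torsor in characteristic $0$, with $X$ smooth and geometrically connected and $G$ connected. Florence, Izquierdo and Lucchini Arteche proved that $Z\to X$ is a torsor under a canonical extension of $G$ by $H$ when $H$ is an abelian variety, and also when $H$ is semi-abelian and $G$ is linear. We give a short proof, in which the extension is simply a fibre of $Z\to X$. We also show that connectedness of $X$ alone is not enough.
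\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $0$, with algebraic closure $\bar K$. Smooth schemes are taken to be of finite type. Fix a smooth $K$-scheme $X$, smooth connected $K$-groups $G$ and $H$, and a tower
\[Z\xrightarrow{\ q\ }Y\longrightarrow X\]
made of an $H$-torsor above a $G$-torsor. The following problem is studied in \cite{FILA}.

\begin{ques}\label{ques}
Is $Z\to X$ a torsor under an extension of $K$-group schemes
\[1\to H\to E\xrightarrow{\ \pi\ } G\to 1,\]
for an action of $E$ on $Z$ with the two properties below?
\begin{itemize}
\item Its restriction to $H$ is the given action.
\item One has $q(e\cdot z)=\pi(e)\,q(z)$, so that $q$ induces an isomorphism of $G$-torsors $Z/H\to Y$.
\end{itemize}
\end{ques}

We call such an extension, together with its action, a \emph{solution}. An isomorphism of solutions is an isomorphism of extensions that respects the actions on $Z$. Our purpose is to give a simpler proof of the main theorem of Florence, Izquierdo and Lucchini Arteche \cite[Thm.~1.2]{FILA}.

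\begin{thm}\label{thm main}
Suppose that $X$ is geometrically connected, and that we are in one of two cases:
\begin{itemize}
\item[(a)] $H$ is an abelian variety;
\item[(b)] $G$ is linear and $H$ is semi-abelian.
\end{itemize}
Then Question \ref{ques} has a solution, in which $H$ is central. It is canonical, in the sense that any two solutions are related by a unique isomorphism.
\end{thm}

The statement in \cite{FILA} only says that $X$ is connected. This has to be read as ``geometrically connected''. The proof given there applies to $Y$ a lemma on geometrically integral varieties \cite[\S3 and Lem.~A.1]{FILA}, and with the weaker reading the statement is false in both cases (Example \ref{exa}).

In Section \ref{sec abstract}, we show that a solution exists as soon as $H$-torsors over $G\times Y$ are determined, over $\bar K$, by their restrictions to the two factors. The scheme $E$ is a fibre of $Z\to X$, and a single morphism $E\times Z\to Z$ provides both the group law and the action. In Section \ref{sec proof}, we check this condition in cases (a) and (b). For an abelian variety, the group that measures its failure is both torsion and torsion-free.

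\medskip

The proof in \cite{FILA} finds $E$ inside a sheaf of automorphisms of $Z$. It must then show that this sheaf surjects onto $G$ and is representable, and split off a lattice of components. It also needs the class of $Z$ to be invariant under $G$. That is deduced from theorems of Raynaud, Sumihiro and Borovoi--Demarche, the finiteness of \'etale cohomology, and a divisibility argument based on the structure of algebraic groups. In the proof below, $E$ is a scheme from the outset, so there is no sheaf to study. The invariance argument is replaced by Proposition \ref{prop product}, whose deepest ingredient is the product formula for fundamental groups. We do not address the other results of \cite{FILA}, such as those in positive characteristic.

The idea of getting a group law from an isomorphism of torsors over a product, and its associativity from rigidity, is an old one: see Serre \cite[VII.15]{Serre} and Colliot-Th\'el\`ene \cite[Thm.~5.6]{CT}. For linear $G$, it was used to lift actions by Borovoi and Demarche when $H=\gm$ \cite[Lem.~2.13]{BD}, and by Cao when $H$ is of multiplicative type \cite[Lem.~2.6, Thm.~2.7]{Cao}. These are the closest precedents, and Section \ref{sec abstract} follows their method. Our contribution is to show, through Proposition \ref{prop product}, that the method also covers non-affine groups and gives all of Theorem \ref{thm main}. For torsors under abelian varieties over a complete base, a related lifting result is due to Brion \cite[\S5]{Brion}.

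Section \ref{sec counter}, which is not needed for the proof, deals with bases that are connected but not geometrically connected. The appendix proves the form of Rosenlicht's Lemma that we use.

\paragraph*{Conventions and classical results.} Cohomology is \'etale, and actions are on the left. Formulas involving points refer to points with values in an arbitrary scheme. A semi-abelian variety is written additively, and so is its action on a torsor. We use the following facts, where $k$ is algebraically closed of characteristic $0$.
\begin{itemize}
\item[(C1)] A rational map from a smooth $k$-scheme to an abelian variety is a morphism (Weil, \cite[Thm.~3.1]{Milne}).
\item[(C2)] Let $(V,v)$ and $(W,w)$ be pointed integral $k$-varieties, with $W$ complete. A morphism from $V\times W$ to a variety is constant if it is constant on $(V\times\{w\})\cup(\{v\}\times W)$ \cite[Thm.~2.1]{Milne}.
\item[(C3)] For pointed connected $k$-schemes of finite type, the natural map $\pi_1(V\times W)\to\pi_1(V)\times\pi_1(W)$ is an isomorphism \cite[XIII, Prop.~4.6]{SGA1}.
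\item[(C4)] A connected linear $k$-group is a rational variety \cite{Chevalley}.
\item[(C5)] Galois descent is effective for quasi-projective schemes \cite[\S6.2, Ex.~B]{BLR}, and group schemes of finite type over a field are quasi-projective \cite[Tag~0BF7]{SP}.
\end{itemize}

\section{An abstract result}\label{sec abstract}

The next statement isolates the formal part of the argument.

\begin{thm}\label{thm abstract}
Suppose that $X$ is geometrically connected and that $H$ is semi-abelian. Suppose also that, for some $y_0\in Y(\bar K)$:
\begin{itemize}
\item[$(*)$] two $H$-torsors over $G_{\bar K}\times Y_{\bar K}$ are isomorphic whenever they are isomorphic over $G_{\bar K}\times\{y_0\}$ and over $\{1\}\times Y_{\bar K}$.
\end{itemize}
Then the conclusion of Theorem \ref{thm main} holds.
\end{thm}

We need one lemma, due to Rosenlicht \cite{Rosenlicht}. A proof is given in the appendix.

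\begin{lem}\label{lem rigid}
Let $(V,v)$ and $(W,w)$ be pointed smooth connected $\bar K$-schemes. A morphism from $V\times W$ to a semi-abelian variety that vanishes on $V\times\{w\}$ and on $\{v\}\times W$ is zero.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm abstract}]
Since $G$ and $H$ are smooth and connected, the schemes $Y$ and $Z$ are smooth and geometrically connected, and so are the fibres of $Z\to X$.

\medskip\noindent
\emph{Step 1: existence over $\bar K$.} In this step we take $K=\bar K$. Choose $z_0\in Z(K)$ above $y_0$, and let $E\subset Z$ be the fibre of $Z\to X$ through $z_0$. The map $g\mapsto gy_0$ identifies $G$ with the corresponding fibre of $Y\to X$. Hence the formula $q(e)=\pi(e)y_0$ defines an $H$-torsor $\pi:E\to G$, with $\pi(z_0)=1$.

Let $a:G\times Y\to Y$ be the action, and let $p_1,p_2$ be the projections of $G\times Y$. Consider the $H$-torsor $a^*Z$ and the contracted product $p_1^*E\wedge^H p_2^*Z$. Both restrict to $E$ over $G\times\{y_0\}$ and to $Z$ over $\{1\}\times Y$, so they are isomorphic by $(*)$. The composite
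\[\mu:E\times Z\longrightarrow p_1^*E\wedge^H p_2^*Z\xrightarrow{\ \sim\ }a^*Z\longrightarrow Z,\qquad (e,z)\mapsto e\cdot z,\]
satisfies
\begin{equation}\label{eq equiv}
q(e\cdot z)=\pi(e)\,q(z),\qquad (e+h)\cdot z=e\cdot(z+h)=(e\cdot z)+h.
\end{equation}

We normalize $\mu$, keeping \eqref{eq equiv}. The map $\beta:z\mapsto z_0\cdot z$ is an automorphism of the $H$-torsor $Z\to Y$. Replacing $\mu$ by $\beta^{-1}\circ\mu$, we may suppose that it is the identity. Then $\alpha:e\mapsto e\cdot z_0$ is an automorphism of the $H$-torsor $E\to G$ that fixes $z_0$. Replacing $\mu$ by $\mu\circ(\alpha^{-1}\times\id)$, we obtain
\begin{equation}\label{eq unit}
z_0\cdot z=z,\qquad e\cdot z_0=e.
\end{equation}

By \eqref{eq equiv}, the points $e\cdot z$ and $z$ have the same image in $X$. Thus $\mu$ restricts to a law $E\times E\to E$, with unit $z_0$ and with $\pi(e\cdot e')=\pi(e)\pi(e')$. It follows that $(e\cdot e')\cdot z$ and $e\cdot(e'\cdot z)$ have the same image in $Y$. Their difference is therefore a morphism $(E\times E)\times Z\to H$. By \eqref{eq unit}, it vanishes when $(e,e')=(z_0,z_0)$ and when $z=z_0$. Lemma \ref{lem rigid} gives
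\begin{equation}\label{eq assoc}
(e\cdot e')\cdot z=e\cdot(e'\cdot z).
\end{equation}
So $E$ is a monoid scheme acting on the $X$-scheme $Z$. Now consider
\[\Phi:E\times Z\to Z\times_XZ,\qquad (e,z)\mapsto(e\cdot z,z).\]
With $H$ acting on the first factors, this is a morphism of $H$-torsors above the isomorphism $G\times Z\to Y\times_XZ$, $(g,z)\mapsto(g\,q(z),z)$. Hence $\Phi$ is an isomorphism. For $e$ in $E$, the first component of $\Phi^{-1}(z_0,e)$ is a left inverse of $e$, so $E$ is a group scheme. As $\Phi$ is an isomorphism and $Z\to X$ is smooth and surjective, $Z\to X$ is an $E$-torsor.

The homomorphism $\pi$ is faithfully flat, with kernel $z_0+H$. By \eqref{eq equiv} and \eqref{eq unit}, we have $(z_0+h)\cdot z=z+h$ and $e\cdot(z_0+h)=e+h$. Thus $h\mapsto z_0+h$ identifies $H$ with this kernel, which is central and acts on $Z$ in the given way. We have found a solution.

\medskip\noindent
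\emph{Step 2: uniqueness in the presence of a point.} Let $L\subset\bar K$ be an extension of $K$, let $z_1\in Z(L)$, and let $E_1,E_2$ be solutions over $L$. The orbit maps of $z_1$ identify both $E_1$ and $E_2$ with the fibre of $Z_L\to X_L$ through $z_1$. So there is a unique isomorphism of schemes $\varphi:E_1\to E_2$ with $\varphi(e)\cdot z_1=e\cdot z_1$, and it is the only candidate for an isomorphism of solutions. It is the identity on $H$, and applying $q$ shows that it commutes with the projections to $G$.

Hence $\varphi(e)\cdot z$ and $e\cdot z$ have the same image in $Y_L$. Their difference $E_1\times Z_L\to H_L$ vanishes when $e=1$ and when $z=z_1$. By Lemma \ref{lem rigid}, applied over $\bar K$, we get $\varphi(e)\cdot z=e\cdot z$. Since $E_2$ acts freely, $\varphi$ is then a homomorphism, and so an isomorphism of solutions.

\medskip\noindent
\emph{Step 3: descent.} The solution of Step 1 comes from a solution $E$ over a finite Galois extension $L/K$ with $Z(L)\neq\emptyset$. As the tower is defined over $K$, each Galois conjugate ${}^\sigma\!E$ is also a solution. Step 2 gives isomorphisms of solutions ${}^\sigma\!E\to E$, which satisfy the cocycle condition because they are unique. By (C5), the group $E$ descends to $K$. The morphisms $H_L\to E\to G_L$ and $E\times Z_L\to Z_L$ are compatible with the descent data, so they descend too. Exactness, centrality and the torsor property may be checked over $L$, so we get a solution over $K$ in which $H$ is central. Finally, the unique isomorphism over $L$ between two solutions over $K$ is Galois invariant, and hence defined over $K$.
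\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

Put $k=\bar K$. It remains to check condition $(*)$. In view of (C4), it is the case $(V,v)=(G_k,1)$, $(W,w)=(Y_k,y_0)$ of the following statement, which involves no group action.

\begin{prop}\label{prop product}
Let $(V,v)$ and $(W,w)$ be pointed smooth connected $k$-schemes, and let $H$ be a semi-abelian variety over $k$. If $H$ is an abelian variety, or if $V$ is rational, then the restriction map
\[H^1(V\times W,H)\to H^1(V\times\{w\},H)\times H^1(\{v\}\times W,H)\]
is injective.
\end{prop}

Put $S=V\times W$. For a commutative algebraic $k$-group $F$, let $N(F)\subset H^1(S,F)$ be the kernel of the same restriction map with coefficients in $F$. We first record a formal property, familiar from the theorem of the cube \cite[\S6]{Mumford}.

\begin{lem}\label{lem exact}
If $0\to F'\to F\to F''\to0$ is exact, then so is $N(F')\to N(F)\to N(F'')$.
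\end{lem}

\begin{proof}
The maps $s(x,y)=(x,w)$ and $t(x,y)=(v,y)$ are commuting idempotent endomorphisms of $S$, and $N(F)=\ker s^*\cap\ker t^*$. Hence
\[\varepsilon=(1-s^*)(1-t^*)\]
is a projector of $H^1(S,F)$ onto $N(F)$, functorial in $F$. If $\xi\in N(F)$ dies in $N(F'')$, it is the image of some $\xi'\in H^1(S,F')$. Then $\xi=\varepsilon\xi$ is the image of $\varepsilon\xi'\in N(F')$.
\end{proof}

\begin{lem}\label{lem abelian}
If $A$ is an abelian variety, then $N(A)=0$.
\end{lem}

\begin{proof}
For $n\geq1$, the group $A[n]$ is finite and constant, so $H^1(S,A[n])$ is the group of continuous homomorphisms $\pi_1(S)\to A[n]$. By (C3), such a homomorphism is zero if it vanishes on $\pi_1(V)$ and on $\pi_1(W)$. That is, $N(A[n])=0$. Applying Lemma \ref{lem exact} to $0\to A[n]\to A\xrightarrow{n}A\to0$, we see that $N(A)$ is torsion-free.

On the other hand, $H^1(S,A)$ is torsion. This is well known \cite[XIII.2]{Raynaud}, and here is the argument. Let $(a_{ij})$ be a cocycle on an \'etale cover $(U_i\to S)$, defining a torsor that is trivial at the generic point of $S$. Then $a_{ij}=b_j-b_i$ generically, for some rational maps $b_i:U_i\dashrightarrow A$. By (C1), the $b_i$ are morphisms, and the equality holds everywhere by density. So the torsor is trivial. Thus $H^1(S,A)$ embeds in the Galois cohomology group $H^1(k(S),A)$, which is torsion.
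\end{proof}

The last lemma is also well known (cf.~\cite[Lem.~6.6]{Sansuc}).

\begin{lem}\label{lem torus}
If $V$ is rational, then $N(\gm)=0$.
\end{lem}

\begin{proof}
Let $U\subset V$ be a dense open subset isomorphic to an open subset of an affine space. Then $\mathrm{Pic}(U_{k(W)})=0$, so every line bundle on $S$ comes from a divisor that does not meet $U_{k(W)}$. A component of this divisor either fails to dominate $W$ or lies in $(V\smallsetminus U)\times W$. For dimension reasons, it is of the form $V\times D$ or $D\times W$. Hence $H^1(S,\gm)$ is generated by classes pulled back from $V$, which are fixed by $s^*$, and classes pulled back from $W$, which are fixed by $t^*$. The projector $\varepsilon$ kills both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop product}]
Write $0\to\gm^r\to H\to A\to0$, with $A$ an abelian variety. By Lemma \ref{lem exact}, the sequence
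\[N(\gm)^r\to N(H)\to N(A)\]
is exact. The right-hand term is zero by Lemma \ref{lem abelian}. The left-hand term is zero, either because $r=0$ or by Lemma \ref{lem torus}. So $N(H)=0$.
\end{proof}

Theorem \ref{thm main} now follows from Theorem \ref{thm abstract}.

\section{A counterexample}\label{sec counter}

The following tower has a connected base and satisfies both (a) and (b), but it has no solution.

\begin{exa}\label{exa}
Take $K=\R$, $X=\spec(\C)$, $G=\gm$ and $Y=\gmc$. Let $H$ be the real elliptic curve $y^2=x^3+x$, and let $\tau=(i,0)$, a non-real point of order $2$. Put
\[Z=(\gmc\times H_\C)/\langle(-1,\tau)\rangle.\]
The map $[u,h]\mapsto u^2$ makes $Z$ an $H$-torsor over $Y$.

For a complex variety $P$ with an action of $H_\C$, let $\Sigma(P)$ be the set of $h\in H(\C)$ such that $\gamma(-1)=\gamma(1)+h$ for some morphism $\gamma:\gmc\to P$. The morphism $u\mapsto[u,0]$ shows that $\tau\in\Sigma(Z)$. The composite of any $\gamma$ with the equivariant projection $Z\to H_\C/\langle\tau\rangle$ is a map from a rational curve to an elliptic curve, hence constant. So $\Sigma(Z)=\{0,\tau\}$.

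Suppose that $Z\to X$ were a torsor under an $\R$-group $E$ containing $H$, for an action extending that of $H$. A point of $Z(\C)$ would give an $H_\C$-equivariant isomorphism $E_\C\simeq Z$. But $\Sigma(E_\C)$ is stable under complex conjugation, and $\{0,\tau\}$ is not.
\end{exa}

\begin{rem}
Theorem \ref{thm main} still describes what happens, in cases (a) and (b), for any connected smooth $X$. Let $K'$ be the algebraic closure of $K$ in $K(X)$. Then $X$ is a smooth geometrically connected $K'$-scheme, so $Z\to X$ is a torsor under a canonical extension $E'$ of $G_{K'}$ by $H_{K'}$. An action of a $K$-group $E$ on the $X$-scheme $Z$ is the same thing as an action of $E_{K'}$. By uniqueness, Question \ref{ques} therefore has a solution over $K$ if and only if the extension $E'$ comes from an extension over $K$.
\end{rem}

\appendix
\section{A proof of Rosenlicht's Lemma}

For completeness, we give the usual argument by compactification.

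\begin{proof}[Proof of Lemma \ref{lem rigid}]
Let $f:V\times W\to H$ be the morphism. Since $H$ is an extension of an abelian variety by $\gm^r$, it is enough to treat the cases where $H$ is an abelian variety or $H=\gm$. By density, we may replace $V$ and $W$ by affine neighbourhoods of $v$ and $w$. Every closed point of $W$ other than $w$ lies on an irreducible curve through $w$ \cite[\S6, Lemma]{Mumford}. Pulling back to its normalization, we may suppose that $W$ is a smooth curve. Let $C$ be its smooth completion.

We claim that $f$ extends to a morphism $V\times C\to H$. For an abelian variety, this is (C1). For $\gm$, let $c\in C\smallsetminus W$, let $u$ be a local parameter at $c$, and let $n$ be the order of $f$ along $V\times\{c\}$. On a neighbourhood of $V\times\{c\}$, the function $fu^{-n}$ has trivial divisor, so it is a unit there. Since $f=1$ on $\{v\}\times W$, restriction to $\{v\}\times C$ shows that $u^{-n}$ is a unit at $c$. Hence $n=0$, and the claim follows.

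The extended morphism is trivial on $V\times\{w\}$ and on $\{v\}\times C$, so it is trivial by (C2).
\end{proof}

\end{document}
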